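\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{titlesec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\titleformat*{\section}{\large \bfseries}
\titleformat*{\subsection}{\normalsize \bfseries}
\setenumerate[0]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title{A sign lemma for fibrations of $\R^3$ by oriented lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A line fibration of $\R^3$ is a continuous unit vector field $V$ which is constant along the line it spans at each point. Harrison's structure theorem describes the sets of fibers with a common direction, the behavior of $V$ at infinity, and the image of $V$. We give a short, self-contained proof of this theorem. We show that $\det(p-q,V(p),V(q))$ never changes sign, unless all fibers are parallel to one plane, and we deduce the four parts of the theorem from this inequality. The only topological tools are the intermediate value theorem and the Bolzano--Weierstrass theorem. The argument also describes the image of $V$ in the case which the structure theorem leaves open.
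\end{abstract}

\section{Introduction and statement of results}

By a \emph{fibration of $\R^3$ by oriented lines}, or \emph{line fibration}, we mean a continuous map $V : \R^3 \to S^2$ such that $V(p+tV(p)) = V(p)$ for all $p \in \R^3$ and $t \in \R$. The line $\ell_p = p + \R V(p)$ is the \emph{fiber} through $p$. Distinct fibers are disjoint.

\begin{example}
\label{ex:basic}
The following fibrations are worth keeping in mind.
\begin{enumerate}
\item A constant field $V$ has parallel fibers.
\item For any continuous $\theta : \R \to \R$, the field $V(x,y,z) = (\cos\theta(z), \sin\theta(z), 0)$ has horizontal fibers.
\item The lines $t \mapsto (z+itz,t)$, for $z \in \C$, form the Hopf fibration of $\C \times \R$. It is \emph{skew}: no two of its fibers are parallel.
\end{enumerate}
\end{example}

Salvai \cite{Salvai} studied smooth line fibrations, following the work of Gluck and Warner \cite{GluckWarner} on great circle fibrations of $S^3$. Harrison treated continuous skew fibrations in \cite{HarrisonSkew}, and in \cite{Harrison} he determined how much of their behavior survives when parallel fibers are allowed. Our purpose is to give a simpler proof of the main theorem of \cite{Harrison}.

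Write $U = V(\R^3)$ for the set of directions. The \emph{base space} of $u \in U$ is the closed set $S_u = V^{-1}(u) \cap u^\perp$. A subset of $S^2$ is \emph{convex} if it contains no antipodal pair and contains the shorter great circular arc between any two of its points.

\begin{definition}
A line fibration is \emph{$1$-parameter} if, for some plane $P$, every translate of $P$ is a union of fibers.
\end{definition}

\begin{definition}
\emph{Continuity at infinity} holds for $u \in U$ if $V(p_k) \to u$ whenever $|p_k| \to \infty$ and $p_k/|p_k| \to \pm u$.
\end{definition}

\begin{thm}[Harrison {\cite[Theorem 1]{Harrison}}]
\label{thm:main}
Every line fibration of $\R^3$ has the following properties.
\begin{enumerate}
\item Either it is $1$-parameter, or $S_u$ is convex for each $u \in U$.
\item If $u \in U$ has compact base space, then $-u \notin U$ and continuity at infinity holds for $u$.
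\item If all base spaces are compact, then $U$ is convex.
\item If no base space is compact, then the fibration is $1$-parameter and each $S_u$ is a union of one or more lines.
\end{enumerate}
\end{thm}

The original proof follows the fibers which lie in a moving plane, a technique called the parallel plane pushoff. It establishes continuity and monotonicity of the pushoff, sorts the supporting lines of unbounded convex sets into types, and excludes disconnected base spaces by a case analysis. It then adapts the arguments of the skew case. We know of no other proof of the full theorem.

We replace these steps with one inequality. If the fibration is not $1$-parameter, then
\[
\Lambda(p,q) = \det\big(p-q,\ V(p),\ V(q)\big)
\]
has the same sign for all pairs of nonparallel fibers (Lemma \ref{lem:sign}). This exhibits $V^{-1}(u)$ as an intersection of half-spaces, which proves item (a). The other items come from a limit of the same inequality. Compact and noncompact base spaces are handled together, so we also learn what happens when both kinds occur.

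\begin{thm}
\label{thm:interior}
If a line fibration is not $1$-parameter, then the interior of $U$ in $S^2$ is convex and dense in $U$. A direction $u \in U$ lies in this interior if and only if $S_u$ is compact.
\end{thm}

Several ingredients have earlier sources. The function $\Lambda$ is the classical reciprocal product of two lines in Pl\"ucker coordinates. Its infinitesimal version is the split metric on the space of lines used by Salvai \cite{Salvai}, and in a chart it is a positive multiple of the $2 \times 2$ determinant used in \cite{HarrisonSkew,Harrison}. The closest precursor of Lemma \ref{lem:sign} is the No Canyon Lemma of \cite{Harrison}, whose proof turns a sign change of that determinant into a fibered plane. The device of projecting fibers along a fixed direction appears in \cite{Harrison} and in Becker and Geiges \cite{BeckerGeiges}. Taking limits of fibers through their points nearest the origin is as in \cite{HarrisonSphere}. Finally, our use of the inequality is modeled on the theory of maximal monotone operators, in particular on Minty's theorem that their domains are almost convex \cite{Minty} and Rockafellar's theorem on local boundedness \cite{Rockafellar}. No result from these papers is assumed below.

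The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:structural} and \ref{sec:infinity}. In Section \ref{sec:additional} we deduce Theorem \ref{thm:interior} and the first assertion of \cite[Conjecture 2]{Harrison}. Section \ref{sec:example} contains a counterexample to \cite[Conjecture 1]{Harrison}.

\section{Convexity and continuity properties of line fibrations}

\subsection{Structural results}
\label{sec:structural}

A fibration is $1$-parameter exactly when $U$ lies in a linear plane $P$. In that case the fibers in any one translate of $P$ are disjoint and coplanar, hence parallel, so by continuity $V$ is constant on that translate. For $u \in U$, each translate of $P$ meets $u^\perp$ in a line. Therefore \emph{every base space of a $1$-parameter fibration is a union of one or more lines}.

Let $M(p) = p \times V(p)$ be the \emph{moment} of the fiber $\ell_p$. It is orthogonal to both $p$ and $V(p)$, and its length is the distance from the origin to $\ell_p$. Expanding the determinant gives
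\begin{equation}
\label{eqn:moment}
\Lambda(p,q) = \langle M(p), V(q) \rangle + \langle V(p), M(q) \rangle,
\end{equation}
so $\Lambda$ is symmetric. It vanishes when $\ell_p$ and $\ell_q$ are coplanar, and only then. Since nonparallel coplanar lines meet, $\Lambda(p,q) = 0$ if and only if $V(p) = \pm V(q)$.

\begin{lem}[Sign Lemma]
\label{lem:sign}
If a line fibration is not $1$-parameter, then $\Lambda \geq 0$ everywhere or $\Lambda \leq 0$ everywhere.
\end{lem}

\begin{proof}
Fix $p$, and put $u = V(p)$ and $f = \Lambda(p,\cdot)$. For each $x$ with $f(x) \neq 0$, consider the plane
\[
\Pi_x = x + \Span\{u, V(x)\}.
\]
A fiber with direction $\pm u$ through a point of $\Pi_x$ would lie in $\Pi_x$ and cross $\ell_x$. Hence $f$ has no zero on $\Pi_x$, and by continuity it has the sign of $f(x)$ on all of $\Pi_x$. Consequently, if $f(x) > 0 > f(y)$, then $\Pi_x$ and $\Pi_y$ are disjoint, and so they are parallel.

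Suppose that $f$ takes both signs. Letting first $x$ and then $y$ vary, we see that all of these planes are parallel to a single linear plane $P$. This plane contains $u$, and it contains $V(x)$ whenever $V(x) \neq \pm u$. Thus $U \subset P$, contrary to hypothesis. We conclude that none of the functions $\Lambda(p,\cdot)$ changes sign.

Now suppose that $\Lambda(p,q) > 0 > \Lambda(p',q')$. Since $U$ lies in no linear plane, there is a fiber $\ell_x$ parallel to neither $\ell_p$ nor $\ell_{p'}$. Then $\Lambda(p,x) > 0 > \Lambda(p',x)$. By symmetry $\Lambda(x,\cdot)$ changes sign, a contradiction.
\end{proof}

The map $p \mapsto V(-p)$ is again a line fibration. Passing to it reverses the sign of $\Lambda$, replaces each $S_u$ by $-S_u$, and affects neither $U$ nor continuity at infinity. So there is no loss in the following convention: \emph{in Lemmas \ref{lem:convex}--\ref{lem:ray}, the fibration is not $1$-parameter and $\Lambda \geq 0$.}

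\begin{lem}
\label{lem:convex}
For each $u \in U$,
\[
V^{-1}(u) = \big\{ p \in \R^3 \ \big| \ \det\big(p-q,\ u,\ V(q)\big) > 0 \text{ for all $q$ with } V(q) \neq \pm u \big\}.
\]
In particular, $S_u$ is convex.
\end{lem}

\begin{proof}
There exist points $q$ with $V(q) \neq \pm u$, since the fibration is not $1$-parameter. If $V(p) = u$, each determinant equals $\Lambda(p,q) > 0$. If $V(p) = -u$, each equals $-\Lambda(p,q) < 0$. If $V(p) \neq \pm u$, the choice $q = p$ gives zero. This proves the formula. Convexity follows because each determinant is an affine function of $p$.
\end{proof}

\subsection{Continuity at infinity and the set of directions}
\label{sec:infinity}

Define
\begin{align*}
N &= \{ n \in S^2 \mid \langle n, v \rangle \geq 0 \text{ for all } v \in U \}, \\
W &= \{ w \in S^2 \mid \langle n, w \rangle > 0 \text{ for all } n \in N \}.
\end{align*}
We will see that $W$ is precisely the set of directions with compact base space.

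\begin{lem}
\label{lem:moment}
If $|M(p_k)| \to \infty$, then a subsequence of $M(p_k)/|M(p_k)|$ converges to a point of $N$. Moreover, $N$ and $W$ are nonempty.
\end{lem}

\begin{proof}
Pass to a subsequence with $M(p_k)/|M(p_k)| \to n \in S^2$. Fix $q$ and divide the inequality $\Lambda(p_k,q) \geq 0$ by $|M(p_k)|$. By \eqref{eqn:moment}, the limit is $\langle n, V(q) \rangle \geq 0$. Thus $n \in N$.

On the sphere $|p| = k$, the function $\langle p, V(p) \rangle$ takes the values $\pm k$ at the points $\pm k V(0)$. It therefore vanishes at some point $p_k$ of that sphere, and there $|M(p_k)| = k$. Hence $N$ is nonempty.

Finally, choose linearly independent $v_1, v_2, v_3 \in U$. For each $n \in N$, the numbers $\langle n, v_i \rangle$ are nonnegative and not all zero. So the unit vector along $v_1+v_2+v_3$ lies in $W$.
\end{proof}

\begin{lem}
\label{lem:compact}
Let $w \in W$. Then $w \in U$, $-w \notin U$, continuity at infinity holds for $w$, and $S_w$ is compact.
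\end{lem}

\begin{proof}
Any $n \in N$ satisfies $\langle n, -w \rangle < 0$. Since $N$ is nonempty, $-w \notin U$.

Suppose that $|p_k| \to \infty$ and $p_k/|p_k| \to \pm w$. The moments $M(p_k)$ are bounded: otherwise, since $M(p_k) \perp p_k$, Lemma \ref{lem:moment} would give a point of $N$ orthogonal to $w$. Thus the points $q_k \in \ell_{p_k}$ nearest the origin are bounded. Along any subsequence with $q_k \to q$, we have $V(p_k) = V(q_k) \to V(q)$ and
\[
|w \times V(q)| = \lim \frac{|M(p_k)|}{|p_k|} = 0.
\]
As $-w \notin U$, this forces $V(q) = w$. Every subsequence of $(q_k)$ has a convergent subsequence, so $V(p_k) \to w$. The choice $p_k = kw$ produces such a point $q$, so $w \in U$.

For $p \in S_w$, the moment $M(p) = p \times w$ has length $|p|$ and is orthogonal to $w$. If the closed set $S_w$ were unbounded, Lemma \ref{lem:moment} would again give a point of $N$ orthogonal to $w$. So $S_w$ is compact.
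\end{proof}

\begin{lem}
\label{lem:ray}
If $u \in U - W$, then $S_u$ contains a ray.
\end{lem}

\begin{proof}
By the definitions of $N$ and $W$, some $n \in N$ is orthogonal to $u$. The unit vector $a = u \times n$ lies in $u^\perp$ and satisfies $a \times u = n$. Hence $\det(a, u, V(q)) = \langle n, V(q) \rangle \geq 0$ for all $q$. If $p \in S_u$ and $t \geq 0$, then $p + ta$ still satisfies the inequalities of Lemma \ref{lem:convex}, so $p + ta \in S_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the fibration is $1$-parameter, then every base space is a union of one or more lines. Items (a) and (d) hold, and the hypotheses of (b) and (c) are never met.

Otherwise we may assume that $\Lambda \geq 0$. Item (a) is Lemma \ref{lem:convex}. By Lemmas \ref{lem:compact} and \ref{lem:ray},
\begin{equation}
\label{eqn:W}
W = \{ u \in U \mid S_u \text{ is compact} \}.
\end{equation}
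Item (b) now follows from Lemma \ref{lem:compact}. Under the hypothesis of (c), $U$ equals $W$, which is convex because it is the intersection of a nonempty family of open hemispheres. Since $W$ is nonempty, the hypothesis of (d) is never met.
\end{proof}

\subsection{Additional results on noncompact base spaces}
\label{sec:additional}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Assume that $\Lambda \geq 0$. The set $W \subset U$ is open, because $N$ is compact. For each $n \in N$, the set $U$ lies in the closed hemisphere centered at $n$, so its interior lies in the open hemisphere. Hence the interior of $U$ is the convex set $W$, and \eqref{eqn:W} gives the statement on compactness. For density, let $u \in U$ and $w \in W$. The unit vector along $u + \varepsilon w$ lies in $W$ for every $\varepsilon > 0$, and it tends to $u$ as $\varepsilon \to 0$.
\end{proof}

The next statement is the first assertion of \cite[Conjecture 2]{Harrison}.

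\begin{cor}
If a line fibration is not $1$-parameter, then $U$ contains at most one antipodal pair.
\end{cor}

\begin{proof}
Suppose that $V(p') = -V(p)$ and $V(q') = -V(q)$, with $V(p) \neq \pm V(q)$. By \eqref{eqn:moment},
\[
\Lambda(p,q) + \Lambda(p,q') + \Lambda(p',q) + \Lambda(p',q') = 0.
\]
But the four terms are nonzero, and they have the same sign by Lemma \ref{lem:sign}.
\end{proof}

\section{An example}
\label{sec:example}

Conjecture 1 of \cite{Harrison} predicts that the directions with noncompact base space lie on a great circle. By Theorem \ref{thm:interior}, outside the $1$-parameter case these directions are the boundary points of $U$ which belong to $U$. This suggests looking for a fibration whose directions form a closed cap. We follow the method of \cite[Section 4]{Harrison}, which modifies Example \ref{ex:basic}(c) by a map of the plane.

\begin{example}
Let $g(z) = z/\max\{1,|z|\}$ and $F_t(z) = z + itg(z)$, and consider the lines $t \mapsto (F_t(z),t)$ in $\C \times \R$, for $z \in \C$. Each $F_t$ commutes with rotations about $0$, and
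\[
|F_t(z)|^2 = |z|^2 + t^2 \min\{1,|z|^2\}
\]
increases strictly from $0$ to $\infty$ with $|z|$. So $(z,t) \mapsto (F_t(z),t)$ is a continuous bijection. It is proper, since $|F_t(z)| \geq |z|$, and hence it is a homeomorphism. The lines therefore form a line fibration.

The fiber through $(z,0)$ points along $(ig(z),1)$, so $U$ is the closed cap of angular radius $\pi/4$ about the vertical. For $|\zeta| = 1$, the fibers through the points $(r\zeta,0)$ with $r \geq 1$ all point along $(i\zeta,1)$, and they fill a half-plane. Thus every direction on the boundary circle of the cap has noncompact base space. This circle is not a great circle, so the conjecture fails.
\end{example}

\section{Conclusion}

The Sign Lemma reduces Theorem \ref{thm:main} to linear inequalities, and it makes no distinction between skew and nonskew fibrations. It also applies to fibrations with constrained directions. Allout, Boukholkhal, Messaci, and Zeghib \cite{ABMZ} proved that a continuous foliation of Minkowski $3$-space by lightlike lines has parallel leaves, and they suggested that rigidity might hold for directions confined to other curves. Theorem \ref{thm:interior} gives such a statement: whenever $U$ has empty interior, the fibration is $1$-parameter, and so $U$ lies in a great circle.

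We have not addressed the remaining assertions of \cite[Conjecture 2]{Harrison}. It would also be interesting to know which sets lying between an open convex subset of $S^2$ and its closure occur as the set of directions of a line fibration.

\end{document}
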